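\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[An elementary proof of Modica type estimates]{An elementary proof of the Modica type gradient estimate for reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Garofalo proved that bounded ancient solutions of $\Delta u=u_t+F'(u)$, with $F\ge 0$, satisfy $|Du|^2\le 2F(u)$. Their theorem covers $\Rn$, mean convex epigraphs, and compact manifolds with nonnegative Ricci tensor. We obtain all three cases from an explicit change of unknown and the first and second derivative tests at one maximum point. The equation is never differentiated, and we use no Schauder estimate, limit of translated solutions, strong maximum principle or Hopf lemma. The proof needs only $F\in C^1$. It applies to every mean convex $C^2$ domain and to every complete manifold with nonnegative Ricci tensor. We also give short proofs of the forward estimates and of the rigidity theorem of the same authors.
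\end{abstract}

\maketitle

\section{Introduction}

A theorem of Modica \cite{Mo} states that, when $F\ge0$, the bounded entire solutions of $\Delta u=F'(u)$ obey the pointwise inequality
\begin{equation}\label{mo}
|Du|^2\le 2F(u).
\end{equation}
Caffarelli, Garofalo and Seg\`ala \cite{CGS} found another proof, based on the compactness of the translates of $u$, and carried the inequality over to quasilinear equations. Farina and Valdinoci treated epigraphs with mean convex boundary in \cite{FV} and compact manifolds with nonnegative Ricci tensor in \cite{FV4}. For complete manifolds the elliptic inequality follows from work of Ratto and Rigoli \cite{RR}, see \cite[Proposition 2]{FO}.

This note is concerned with the reaction-diffusion equation
\begin{equation}\label{e0}
Lu:=\Delta u-u_t=F'(u).
\end{equation}
The main result of Banerjee and Garofalo \cite[Theorems 4.1, 4.3 and 5.1]{BG} is that \eqref{mo} holds for bounded solutions of \eqref{e0} defined for all $t\le0$. The space variable ranges over $\Rn$, over a mean convex epigraph (with $u\ge0$ and zero boundary values), or over a compact manifold with $\operatorname{Ric}\ge0$. Their proof differentiates the equation to obtain an inequality for $P=|Du|^2-2F(u)$. Schauder estimates then produce a limit of translated solutions for which $P$ attains its supremum, and the strong maximum principle is applied to this limit. In an epigraph one must also pass to the limit in the domains and use the Hopf lemma.

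We give a proof that needs none of these steps. We replace $u$ by an explicit increasing function $v$ of $u$, and show that $v$ is $1$-Lipschitz in space by looking at the maximum of
\[
v(x,t)-v(y,t)-|x-y|-\text{(a small penalty)}.
\]

The closest earlier work is that of Andrews and Xiong \cite{AX} on elliptic equations. The two-point function above, and the idea of making the quantity called $\beta$ below strictly monotone, come from their paper. They construct the change of unknown by perturbing an ordinary differential equation, and in the noncompact case they rely on translations and bounded geometry. Doubling the space variable goes back to Kruzhkov \cite{K}; for parabolic two-point estimates see \cite{AC}, \cite{Ch}, \cite{LTW}. Substitutions of the type $u\mapsto v$ occur in \cite{CGS} and in Ilmanen's work \cite{I} on the Allen--Cahn flow. Small perturbations of the potential are familiar from discrepancy estimates such as those of \cite{HT}, and the penalty is a standard device for viscosity solutions \cite{CIL}. What we add is a closed formula for $v$ whose strictness absorbs the penalty, both at spatial infinity and as $t\to-\infty$, and which also takes care of the boundary. This is what removes compactness and regularity theory from the argument.

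In Section \ref{S:rn} we give the whole proof in $\Rn$, see Theorem \ref{T:rn}. Sections \ref{S:dom} and \ref{S:ricci} supply the one further computation needed for domains and for manifolds, see Theorems \ref{T:dom} and \ref{T:ricci}. These three theorems contain the main result of \cite{BG}, and the last one answers the question on complete noncompact manifolds raised in \cite[Remark 5.2]{BG}.

The last two sections are not used in the proof of the main result. In Section \ref{S:forward} the same method gives the forward estimates \cite[Theorems 2.1 and 3.2]{BG}. In Section \ref{S:rigid} we deduce the rigidity theorem \cite[Theorem 6.1]{BG}.

Except in Section \ref{S:rigid}, we assume only that $F\in C^1(\R)$ and $F\ge0$. Solutions are classical, that is, of class $C^{2,1}$, with a one-sided time derivative at the final time.

\section{The gradient estimate in $\Rn\times(-\infty,0]$}\label{S:rn}

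Inequality \eqref{mo} says, formally, that $\int^u(2F)^{-1/2}$ has gradient at most one. We begin by perturbing this function. Let $u$ be a solution of \eqref{e0} with $|u|\le m$. Given $\ve>0$, put $K=1+\ve^{-1}\max_{[-m,m]}|F'|$ and define
\begin{equation}\label{psi}
\psi(s)=\Big(2F(s)+2\ve-\ve e^{K(s-m)}\Big)^{1/2}\quad(|s|\le m),
\qquad v=\int_0^{u}\frac{ds}{\psi(s)}.
\end{equation}
Then $\ve\le\psi^2\le 2F+2\ve$, the function $v$ is bounded, and $Du=\psi(u)Dv$. Hence \eqref{mo} follows once we know that $|Dv|\le1$ for every $\ve>0$.

\begin{lemma}\label{L1}
There are a function $\beta\in C^1[-m,m]$ and a constant $b>0$ such that $\beta'\ge\beta\ge b$ and
\begin{equation}\label{eqv}
Lv=\beta(u)+\psi'(u)\,\big(1-|Dv|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $Lv=F'(u)/\psi(u)-\psi'(u)|Dv|^2$. This is \eqref{eqv} with
\[
\beta=\frac{F'-\psi\psi'}{\psi}=\frac{\ve K e^{K(s-m)}}{2\psi}>0 .
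\]
Since $\psi\psi'\le F'$ and $\psi^2\ge\ve$, we have $\beta'/\beta=K-\psi\psi'/\psi^2\ge1$. Take $b=\min\beta$.
\end{proof}

\begin{thrm}\label{T:rn}
Every bounded solution of \eqref{e0} in $\Rn\times(-\infty,0]$ satisfies $|Du|^2\le2F(u)$.
\end{thrm}

\begin{proof}
Fix $\ve>0$. It suffices to show that
\begin{equation}\label{lip}
v(x,t)-v(y,t)\le|x-y|\qquad\text{for all }x,y,t.
\end{equation}
Suppose that at some point the left side exceeds the right side by $2\delta>0$. Let $r(x)=\sqrt{1+|x|^2}$, so that $|Dr|\le1$ and $D^2r\le I$. For $0<\eta<1$ set
\begin{equation}\label{Z}
Z(x,y,t)=v(x,t)-v(y,t)-|x-y|-\eta\,\big(r(x)-t\big).
\end{equation}
For all small $\eta$ the set $\{Z\ge\delta\}$ is nonempty, and it is compact because $v$ is bounded. So $Z$ attains its maximum at a point $(x,y,t)$, where
\begin{equation}\label{A}
v(x,t)-v(y,t)\ge\delta .
\end{equation}
In particular $x\ne y$. With $e=(x-y)/|x-y|$, the first derivative test gives $Dv(y,t)=e$ and $Dv(x,t)=e+\eta Dr(x)$. Thus
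\begin{equation}\label{B}
|Dv(y,t)|=1,\qquad \big||Dv(x,t)|-1\big|\le\eta .
\end{equation}
Next we move $x$ and $y$ together, which leaves $|x-y|$ unchanged. The function $z\mapsto Z(x+z,y+z,t)$ has nonpositive Laplacian at $z=0$, and $Z_t(x,y,t)\ge0$. Therefore
\begin{equation}\label{C}
Lv(x,t)-Lv(y,t)\le(n+1)\eta .
\end{equation}
Inserting \eqref{B} and \eqref{C} in \eqref{eqv}, we find
\[
\beta(u(x,t))-\beta(u(y,t))\le\big(n+1+3\max|\psi'|\big)\,\eta .
\]
On the other hand, \eqref{A} and $\psi\ge\sqrt\ve$ give $u(x,t)-u(y,t)\ge\sqrt\ve\,\delta$, so the left side is at least $b\sqrt\ve\,\delta$. This is a contradiction when $\eta$ is small.
\end{proof}

\begin{rmrk}\label{R1}
The last step shows that, for fixed $\ve$ and $\delta$, Lemma \ref{L1} makes \eqref{A}, \eqref{B} and \eqref{C} incompatible when $\eta$ is small. Both the lemma and this step hold verbatim in an open subset of $\Rn$ and on a Riemannian manifold.
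\end{rmrk}

\section{The gradient estimate in mean convex domains}\label{S:dom}

Let $\Om\subset\Rn$ be an open set with $C^2$ boundary. Given $y\in\p\Om$, choose Euclidean coordinates $z=(z',z_n)$ with origin at $y$ in which $\Om$ is locally $\{z_n>g(z')\}$, where $g(0)=0$ and $Dg(0)=0$. The boundary has nonnegative mean curvature at $y$ when $\Delta g(0)\ge0$. In \cite[Theorem 4.3]{BG} the set $\Om$ is an epigraph with this property at every boundary point and with uniform $C^{2,\alpha}$ bounds. We need neither the global graph nor the bounds.

\begin{thrm}\label{T:dom}
Let $\Om\subset\Rn$ be an open set whose boundary is $C^2$ and has nonnegative mean curvature. Let $u\ge0$ be bounded and continuous in $\overline\Om\times(-\infty,0]$. If $u$ solves \eqref{e0} in $\Om\times(-\infty,0]$ and vanishes on $\p\Om\times(-\infty,0]$, then $|Du|^2\le2F(u)$ in $\Om\times(-\infty,0]$.
\end{thrm}

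\begin{proof}
We prove \eqref{lip} for $x,y\in\overline\Om$, still with the Euclidean distance. If it fails, then for all small $\eta$ the function \eqref{Z} attains its maximum over $\overline\Om\times\overline\Om\times(-\infty,0]$ at a point $(x,y,t)$ satisfying \eqref{A}. Since $v\ge0$, with $v=0$ on $\p\Om$, we have $x\in\Om$. If $y\in\Om$ too, then \eqref{B} and \eqref{C} hold as before, since they were derived locally. This is excluded by Remark \ref{R1}.

Suppose that $y\in\p\Om$. As $v$ vanishes on $\p\Om$, maximality shows that $y$ is a point of $\p\Om$ nearest to $x$. In the coordinates above, $x$ therefore lies on the positive $z_n$-axis. We pair each $z$ near $x$ with the boundary point $(z',g(z'))$. The function
\[
Z\big(z,(z',g(z')),s\big)=v(z,s)-z_n+g(z')-\eta\big(r(z)-s\big)
\]
has a local maximum at $(z,s)=(x,t)$. Hence
\[
\big||Dv(x,t)|-1\big|\le\eta,\qquad Lv(x,t)\le-\Delta g(0)+(n+1)\eta\le(n+1)\eta .
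\]
Now \eqref{eqv} gives $b\le\beta(u(x,t))\le(n+1+3\max|\psi'|)\eta$, which is false for small $\eta$.
\end{proof}

\section{The gradient estimate on complete manifolds with nonnegative Ricci tensor}\label{S:ricci}

The compact case of the next theorem is \cite[Theorem 5.1]{BG}. Here $D$, $\Delta$ and $d$ denote the Riemannian gradient, Laplacian and distance. We need a smooth proper function $r\ge0$ on $M$ with
\begin{equation}\label{r}
|Dr|\le1,\qquad\Delta r\le n .
\end{equation}
If $M$ is compact, take $r=0$. Otherwise we use the following fact \cite[Chapter I, Theorem 4.2]{SY}: a complete manifold with Ricci tensor bounded below carries a smooth proper nonnegative function with bounded gradient and bounded Laplacian. A small multiple of it satisfies \eqref{r}.

\begin{thrm}\label{T:ricci}
Let $M$ be a complete connected Riemannian manifold of dimension $n$ with $\operatorname{Ric}\ge0$. Every bounded solution of \eqref{e0} in $M\times(-\infty,0]$ satisfies $|Du|^2\le2F(u)$.
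\end{thrm}

\begin{proof}
Replace $|x-y|$ by $d(x,y)$ in \eqref{lip} and \eqref{Z}. If \eqref{lip} fails, then $\{Z\ge\delta\}$ is again nonempty and compact for small $\eta$, and we obtain a maximum point $(x,y,t)$ satisfying \eqref{A}. By Remark \ref{R1} we only have to check \eqref{B} and \eqref{C}. We omit $t$ from the notation.

Let $\gamma:[0,\ell]\to M$ be a minimizing unit speed geodesic from $y$ to $x$. Maximality gives $v(y')-v(y)\ge d(x,y)-d(x,y')$ for all $y'$. The right side is at least $-d(y,y')$, and it equals $s$ when $y'=\gamma(s)$. Hence $|Dv(y)|=1$.

Let $\xi_1,\dots,\xi_n$ be a parallel orthonormal frame along $\gamma$, and let $\ell_i(\sigma)$ be the length of the curve $\gamma_{i,\sigma}(s)=\exp_{\gamma(s)}(\sigma\xi_i(s))$. The first and second variation formulas give
\[
\ell_i'(0)=0,\qquad\sum_i\ell_i''(0)=-\int_0^\ell\operatorname{Ric}(\gamma',\gamma')\,ds\le0 .
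\]
Since length bounds distance from above, with equality at $\sigma=0$, each function
\[
\sigma\mapsto(v-\eta r)\big(\gamma_{i,\sigma}(\ell)\big)-v\big(\gamma_{i,\sigma}(0)\big)-\ell_i(\sigma)
\]
has a maximum at $\sigma=0$. The vanishing of the first derivatives says that $Dv(x)-\eta Dr(x)$ is the parallel transport of $Dv(y)$, which gives \eqref{B}. Adding the second derivatives, we get $\Delta v(x)-\Delta v(y)\le\eta\Delta r(x)\le n\eta$. Together with $Z_t\ge0$, this is \eqref{C}.
\end{proof}

\section{Forward estimates for the reaction-diffusion and minimal surface equations}\label{S:forward}

On a finite time interval the estimate has to be assumed at the initial time. The following statement contains \cite[Theorem 3.2]{BG}.

\begin{thrm}\label{T:fwd}
Let $\Om$ be as in Theorem \ref{T:dom}, and let $u\ge0$ be bounded and continuous in $\overline\Om\times[0,T]$. Suppose that $u$ solves \eqref{e0} in $\Om\times(0,T]$ and vanishes on $\p\Om\times[0,T]$. If $u(\cdot,0)\in C^1(\Om)$ satisfies \eqref{mo}, then so does $u(\cdot,t)$ for $0<t\le T$.
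\end{thrm}

\begin{proof}
Since $\psi^2\ge2F$, we have $|Dv(\cdot,0)|\le1$ in $\Om$. This gives \eqref{lip} at $t=0$: integrate along the segment from $x$ to $y$, stopping at its first point on $\p\Om$ if there is one, and use $v\ge0$. Now repeat the proof of Theorem \ref{T:dom} with the penalty $\eta(r(x)+T-t)$. A positive maximum of $Z$ must have $t>0$, and the rest is unchanged.
\end{proof}

Next let $W(\tau)=\sqrt{1+\tau^2}$ and $E(\tau)=1-1/W(\tau)$. The equation studied in \cite[Theorem 2.1]{BG} can be written as
\begin{equation}\label{mcf}
u_t=\tr\big(A(Du)D^2u\big)-W(|Du|)F'(u),\qquad A(p)=I-\frac{p\otimes p}{1+|p|^2}.
\end{equation}
As in the method of Ishii and Lions \cite{IL}, we shall move the two points by the square roots of the coefficient matrices.

\begin{thrm}\label{T:mcf}
Let $u\in C^{2,1}(\Rn\times[0,T])$ be a bounded solution of \eqref{mcf} with $|Du|\le C_0$. If $E(|Du|)\le F(u)$ at $t=0$, then the same holds for $0<t\le T$.
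\end{thrm}

\begin{proof}
Let $N=2C_0+1$. Given $\ve>0$, define the continuous function $\psi$, with values in $(0,N]$, by $E(\psi)=\min\{F+\ve,E(N)\}$. Put $v=\int_0^uds/\psi$. Then $v$ and $Dv$ are bounded, $|Dv|\le1$ at $t=0$, and it suffices to prove \eqref{lip}. Where $\psi<N$, the function $\psi$ is $C^1$ and $\psi\psi'=W(\psi)^3F'$. So where $\psi(u)<N$ we have
\begin{equation}\label{mcfv}
v_t=\tr\big(A(Du)D^2v\big)+\frac{F'(u)}{\psi}\left(\frac{W(\psi)^3|Dv|^2}{W(\psi|Dv|)^2}-W(\psi|Dv|)\right),
\end{equation}
with $\psi=\psi(u)$. The last term vanishes when $|Dv|=1$.

If \eqref{lip} fails, there are $\delta,\kappa>0$ such that, for all small $\eta$, the function
\[
Z=v(x,t)-v(y,t)-|x-y|-\kappa t-\eta r(x)
\]
attains a maximum of at least $\delta$, at a point $(x,y,t)$ with $t>0$. Since $Dv$ is bounded, $|x-y|$ is bounded below independently of $\eta$. As before, $Dv(y,t)=e$ and $|Dv(x,t)-e|\le\eta$. For $\eta\le1/2$ it follows that $\psi(u)=|Du|/|Dv|<N$ at both points. Thus \eqref{mcfv} applies there, and its last term is $O(\eta)$.

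The matrix $S(p)=I-p\otimes p/(W(|p|)^2+W(|p|))$ is smooth in $p$ and satisfies $S^2=A\le I$. Let $S_x$, $S_y$ be its values at $Du(x,t)$, $Du(y,t)$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Both gradients are within $O(\eta)$ of multiples of $e$, and $\Pi S(\lambda e)=\Pi$ for every $\lambda\in\R$. Hence $\Pi(S_x-S_y)=O(\eta)$. Apply the second derivative test to $Z$ in the directions $(S_xe_k,S_ye_k)$, where $e_1,\dots,e_n$ is the standard basis, and add. This gives
\[
\tr\big(S_x^2D^2v(x,t)\big)-\tr\big(S_y^2D^2v(y,t)\big)\le n\eta+\sum_k\frac{|\Pi(S_x-S_y)e_k|^2}{|x-y|}=O(\eta).
\]
By \eqref{mcfv}, $v_t(x,t)-v_t(y,t)\le O(\eta)$. But $Z_t\ge0$ says that this difference is at least $\kappa$, a contradiction for small $\eta$.
\end{proof}

\section{The case of equality and one-dimensional solutions}\label{S:rigid}

We finish with \cite[Theorem 6.1]{BG}, the parabolic form of \cite[Theorem 5.1]{CGS}. The proof below does without backward uniqueness and without the assumption that the zeros of $F$ are discrete. Unlike the preceding ones, it uses classical linear theory, see \cite{Li}: interior regularity, the comparison principle for bounded solutions of the Cauchy problem, and the strong maximum principle.

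\begin{thrm}\label{T:rigid}
Let $0\le F\in C^{2,\alpha}_{loc}(\R)$, and let $u$ be a bounded solution of \eqref{e0} in $\Rn\times(-\infty,0]$. If equality holds in \eqref{mo} at a point $(x_0,t_0)$, then $u(x,t)=g(\langle a,x\rangle)$ for some unit vector $a$ and some $g\in C^2(\R)$.
\end{thrm}

\begin{proof}
Suppose first that $F(c)=0$ for some value $c=u(x_1,t_1)$. Then $F'(c)=0$, and Theorem \ref{T:rn} gives $|Du|\le C|u-c|$. By Gronwall's inequality, on each time slice $u-c$ vanishes either everywhere or nowhere. Moreover $L(u-c)=q\,(u-c)$ with $q$ bounded, so a strict sign on one slice persists at all later times. Hence $u\equiv c$ for $t\le t_1$, and by uniqueness for all $t$.

We may thus assume that $F(u)>0$ everywhere. Now let $\psi=\sqrt{2F}$, let $a$ be the direction of $Du(x_0,t_0)$, and put $u_a=\langle Du,a\rangle$. By Theorem \ref{T:rn} the function $w=\psi(u)-u_a$ is nonnegative, and it vanishes at $(x_0,t_0)$. Using $Lu_a=F''(u)u_a$, $F'=\psi\psi'$ and $F''=\psi'^2+\psi\psi''$, we find
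\[
Lw=\psi'^2w+\psi''\big(|Du|^2-\psi u_a\big)\le\big(\psi'^2+\psi|\psi''|\big)w,
\]
because $-u_aw\le|Du|^2-\psi u_a\le\psi w$ and $|u_a|\le\psi$. The strong maximum principle gives $w\equiv0$ for $t\le t_0$. For these times $Du=\psi(u)a$, so $\Delta u=\psi\psi'=F'(u)$ and $u_t=0$. Thus $u=g(\langle a,x\rangle)$ for $t\le t_0$, and by uniqueness for all $t$.
\end{proof}

\end{document}
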